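\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\abf}{\mathbf{a}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Farthest walls and H\"older exponents]{Farthest walls of ideal billiard tables\\ and the H\"older exponent of Minkowski functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal hyperbolic polygon with $m$ walls determines a Minkowski function $\Phi$. For unimodular polygons, Panti identified the best H\"older exponent of $\Phi$ as $\log(m-1)/M$, with $M$ the supremum of the periodic mean free paths, assuming the finiteness conjecture for the reflections in the walls. We remove both hypotheses and prove the sharp bounds $N\le\cosh M\le N+1/2$, where $\arccosh N$ is the largest distance between two walls.

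In a unimodular table we show that extremal trajectories only travel between walls at this largest distance. We deduce the finiteness conjecture, with $\cosh M=N$, for a proportion of the unimodular $m$-gons that tends to $1$. We also deduce it for every unimodular table that has no chain of five walls, each at the largest distance from the next. Optimal periods are unbounded. Without unimodularity, the conjecture holds for all ideal $m$-gons if and only if $m\le4$.
\end{abstract}

\maketitle

\section{Introduction}

A singular function of question mark type is steepest on the intervals that a continued fraction algorithm shrinks fastest. Salem~\cite{salem} found these intervals for Minkowski's own function, and obtained its H\"older exponent from the Fibonacci numbers. Exponents for even and odd continued fractions are computed in~\cite{bocalinden}, and for Hecke continued fractions in~\cite{pantihecke}. For uniformly expanding maps see~\cite{jaerischsumi}.

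In~\cite{panti} Panti attaches such a function to a billiard table $D$ in the hyperbolic plane with $m\ge3$ vertices, all ideal. The reflections in the walls form a set $\Sigma$ of matrices and define a covering map $B$ of the circle, and the Minkowski function $\Phi$ conjugates $B$ with $z\mapsto z^{-(m-1)}$. Let $M$ be the supremum of the mean free paths of the periodic trajectories. Theorem~10.5 of~\cite{panti} states that, if $D$ is unimodular, $\Phi$ is H\"older continuous of exponent $\alpha=\log(m-1)/M$, and that $\alpha$ is best possible provided the supremum $M$ is attained. This proviso is the Lagarias--Wang finiteness conjecture~\cite{lagariaswang} for $\Sigma$, and~\cite{panti} asks whether every unimodular table satisfies it.

The conjecture fails for general sets of matrices~\cite{bouschmairesse,btv}, even for pairs of hyperbolic isometries~\cite[\S2.2]{oregon}. The closest positive result we know of is the theorem of Panti and Sclosa~\cite{pantisclosa} that it holds for pairs in $\mathrm{SL}_2\Zbb_{\ge0}$, with optimal products of length at most three.

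Let $\arccosh N$ be the largest distance between two walls, and let $G$ be the graph that joins two walls when they are at that distance. Our results are the following.
\begin{itemize}
\item For every ideal polygon, the modulus of continuity of $\Phi$ has exact order $h^\alpha$, so $\alpha$ is always the best exponent. Moreover $N\le\cosh M\le N+1/2$, and both bounds are attained.
\item For a unimodular table, $\cosh M=N$ exactly when $G$ is a matching (no two edges share a vertex). In that case the finiteness conjecture holds and
\[
\alpha=\frac{\log(m-1)}{\log\bigl(N+\sqrt{N^2-1}\bigr)}.
\]
The proportion of unimodular $m$-gons of this kind tends to $1$ as $m\to\infty$.
\item The conjecture holds for every unimodular table whose graph $G$ has no path with four edges. Longer paths do occur, and the length of the shortest optimal product is unbounded.
\item The conjecture holds for all ideal triangles and quadrilaterals. For each $m\ge5$ it fails for uncountably many ideal $m$-gons.
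\end{itemize}
We do not answer Panti's question for all unimodular tables. What remains are the tables, if there are any, in which $G$ has a path with four edges and the very close coincidence of Theorem~\ref{thm:uni}(iii) also occurs.

We fix notation in~\S\ref{sec:prelim} and prove the first item in~\S\ref{sec:holder}. In~\S\ref{sec:ext} we define extremal trajectories, periodic or not, through the limit semigroup of~\cite{wirth,morris}. Since $\Sigma$ consists of involutions, such a trajectory can be spliced with its own time reversal, and this yields the inequalities on which the paper rests. In~\S\ref{sec:uni} we combine them with integrality, which plays a similar role in~\cite{pantisclosa}. In~\S\ref{sec:count} we count tables and construct long periods, and~\S\ref{sec:fail} contains the counterexamples.

\section{Notation and preliminaries}\label{sec:prelim}

We use only $3\times3$ matrices. Put $[x,y]=x_3y_3-x_1y_1-x_2y_2$, the negative of the form in~\cite{panti}. It is nonnegative on pairs of vectors of the cone $\Ccal=\{x:[x,x]\ge0,\ x_3\ge0\}$. The hyperbolic plane is $\{x\in\Ccal:[x,x]=1\}$, and the null rays of $\Ccal$ form its boundary $S^1$. A vector $w$ with $[w,w]=-1$ determines the geodesic $[w,x]=0$ and the interval $I_w=\{\xi\in S^1:[w,\xi]\le0\}$, of length $2\arccot w_3$. We write $x\otimes y$ for the map $v\mapsto[y,v]x$.

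The vertices of $D$ cut $S^1$ into closed intervals $I_a=I_{w_a}$, $0\le a<m$. The reflection in the corresponding wall $l_a$ is
\[
A_a=\mathrm{Id}+2\,w_a\otimes w_a,
\]
and $B$ equals $A_a$ on $I_a$. The table is \emph{unimodular} if every $w_a$ lies in $\Zbb^3$. Set $n_{ab}=[w_a,w_b]$. Thus $n_{aa}=-1$, while for $a\ne b$ the number $n_{ab}\ge1$ is the hyperbolic cosine of the distance between $l_a$ and $l_b$; in particular $N=\max n_{ab}$. We have
\begin{equation}\label{eq:sum}
w_a+w_b\in\Ccal\setminus\{0\}\qquad(a\ne b),
\end{equation}
because this vector has square $2n_{ab}-2\ge0$ and pairs positively with the interior points of $D$.

Let $\Sigma^k$ be the set of products of $k$ elements of $\Sigma=\{A_0,\dots,A_{m-1}\}$, and let $r$ be the joint spectral radius of $\Sigma$. By~\cite{bergerwang}, $r$ is the supremum of $\rho(W)^{1/k}$ over $k\ge1$ and $W\in\Sigma^k$, where $\rho$ is the spectral radius. The closed trajectory coded by $W$ has length $\log\rho(W)$, so $M=\log r$; see \cite[Theorem~10.4]{panti}, whose proof uses no arithmetic. A product $W\in\Sigma^k$ is \emph{optimal} if $\rho(W)=r^k$. The \emph{finiteness conjecture} for $D$ says that an optimal product exists.

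A subspace invariant under $A_a$ contains $w_a$ or is orthogonal to it. The $w_a$ span $\Rbb^3$ and no $n_{ab}$ vanishes, so $\Sigma$ is irreducible. Barabanov's theorem~\cite{barabanov,wirth} therefore provides a norm such that
\begin{equation}\label{eq:bar}
\max_a\|A_ax\|=r\|x\|\qquad\text{for all }x\in\Rbb^3.
\end{equation}

A word $\abf=a_0\dots a_k$ is \emph{reduced} if consecutive letters differ. Its \emph{cylinder}, of level $k$, is the subinterval of $I_{a_0}$ determined by $A_{a_0}\cdots A_{a_{k-1}}w_{a_k}$. The reflections generate a discrete group with fundamental domain $D$, so cylinders shrink uniformly to points as $k\to\infty$. Hence $\Phi$ exists for every ideal polygon: it is the homeomorphism that maps the cylinders of level $k$, in order, to arcs of length $2\pi m^{-1}(m-1)^{-k}$.

For a reduced word with $k\ge1$ we define
\[
n(\abf)=[w_{a_0},A_{a_1}\cdots A_{a_{k-1}}w_{a_k}],\qquad
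\mu(\abf)=k^{-1}\arccosh n(\abf).
\]
For instance, $n(abc)=2n_{ab}n_{bc}+n_{ac}$.

\begin{lemma}\label{lem:shuttle}
We have $n_{a_0a_1}\le n(\abf)\le\cosh kM$, and equality on the right implies the finiteness conjecture. In particular $r+r^{-1}\ge2N$ and $r>2$. If $m\ge4$, then $N\ge3$ and $r>5.8$.
\end{lemma}

\begin{proof}
The product $A_{a_0}(A_{a_1}\cdots A_{a_k}\cdots A_{a_1})\in\Sigma^{2k}$ composes the reflection in $l_{a_0}$ with the reflection in a geodesic equal to $l_{a_1}$ or lying beyond it. The two mirrors are at distance $k\mu(\abf)$, so the spectral radius is $e^{2k\mu(\abf)}$. This gives the first statement. Three distinct letters have $n(abc)\ge3$, whence $r\ge1+\sqrt2$.

For the quadrilateral with vertices $\infty,0,x,1$ in the upper halfplane, the two pairs of opposite walls have $n=(1+x)/(1-x)$ and $n=(2-x)/x$, and one of these is at least $3$. For $m>4$ we merge the intervals $I_a$ into four, which does not increase distances.
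\end{proof}

\section{The H\"older exponent}\label{sec:holder}

In this section and the next, $D$ is any ideal polygon. Let $\omega(h)$ be the largest length of the $\Phi$-image of an arc of length $h$.

\begin{theorem}\label{thm:holder}
There is $C>0$ such that $C^{-1}h^\alpha\le\omega(h)\le Ch^\alpha$ for $0<h\le1$, where $\alpha=\log(m-1)/M$.
\end{theorem}

\begin{proof}
We compare cylinders as in~\cite[\S10]{panti}, with \eqref{eq:bar} supplying uniform constants. The vector of a cylinder of level $k$ has norm $O(r^k)$, so the cylinder is longer than $c_1r^{-k}$ for a constant $c_1>0$. An arc of length $c_1r^{-k}$ thus meets at most two such cylinders, and $\omega(c_1r^{-k})\le4\pi m^{-1}(m-1)^{-k}$.

Conversely, some $W\in\Sigma^k$ has $\|Ww_0\|=r^k\|w_0\|$. After cancellations, one of $\pm Ww_0$ is the vector $w$ of a cylinder of level at most $k$. The euclidean norm of $w$ is $(1+2w_3^2)^{1/2}$, and $w_3$ is bounded below because the cylinder lies in some $I_a$. So the cylinder has length at most $c_2r^{-k}$, and $\omega(c_2r^{-k})\ge2\pi m^{-1}(m-1)^{-k}$ for large $k$. Since $\omega$ is monotone and $r^\alpha=m-1$, the theorem follows.
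\end{proof}

The next result is modelled on Jung's theorem about the circumradius of a plane set.

\begin{theorem}\label{thm:jung}
We have $N\le\cosh M\le N+1/2$. If $G$ contains a triangle $abc$, then $\cosh M=N+1/2$ and $A_aA_bA_c$ is optimal.
\end{theorem}

\begin{proof}
The lower bound is in Lemma~\ref{lem:shuttle}. The function $f(x)=\max_a[w_a,x]$ tends to infinity at the boundary of the hyperbolic plane; let $o$ be a minimum point. If $[w_a,o]<0$ for some $a$, then $f(A_ao)<f(o)$ by~\eqref{eq:sum}. Hence $o\in D$. We move $o$ to $(0,0,1)$ and write
\begin{align*}
w_a&=(\cosh d_a\cos\phi_a,\ \cosh d_a\sin\phi_a,\ \sinh d_a),\\
x_a&=(\sinh d_a\cos\phi_a,\ \sinh d_a\sin\phi_a,\ \cosh d_a)\in l_a,
\end{align*}
with $d_a\ge0$. Let $d=\max d_a$. By minimality, the directions $\phi_a$ with $d_a=d$ lie in no open halfcircle, so two of them form an angle of at least $2\pi/3$. Therefore $N\ge\frac34\cosh2d-\frac14$.

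Given $a,b$, put $u=1+\cos(\phi_a-\phi_b)$, $S=\cosh(d_a+d_b)$ and $T=\cosh(d_a-d_b)$. Then
\[
[x_a,x_b]=n_{ab}+uT=S-u(S-T)/2.
\]
If $uT\le1/2$, this is at most $N+1/2$. Otherwise, since $S\ge T\ge1$, it is at most
\[
S\Bigl(1-\frac1{4T}\Bigr)+\frac14\le\frac34ST+\frac14\le\frac34\cosh2d+\frac14\le N+\frac12.
\]
As $A_a$ fixes $x_a$, consecutive points of any sequence $(A_{a_1}\cdots A_{a_t}x_{a_t})_t$ are at distance at most $L=\arccosh(N+1/2)$. Every $W\in\Sigma^k$ thus moves $o$ by at most $kL+2d$, so it has norm $O(e^{kL})$, and $M\le L$.

If $abc$ is a triangle in $G$, then $A_aA_bA_c$ has trace $8N^3+12N^2-3=2\cosh3L-1$. Its eigenvalues are therefore $-1$ and $e^{\pm3L}$.
\end{proof}

\section{Extremal geodesics}\label{sec:ext}

Let $\Tcal$ be the closure of $\bigcup_{k\ge0}r^{-k}\Sigma^k$. By~\eqref{eq:bar} it is a compact semigroup whose elements have spectral radius at most $1$. In particular,
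\begin{equation}\label{eq:trace}
x\otimes y\in\Tcal\quad\text{implies}\quad[x,y]\le1.
\end{equation}
Each $A_a$ is selfadjoint for our form, so $\Tcal$ is closed under adjoints. Note that $(x\otimes y)^*=y\otimes x$.

\begin{definition}
A pair $(\xi,\eta)$ of null vectors in $\Ccal$ with $[\xi,\eta]=1$ is \emph{extremal} if $\eta\otimes\xi\in\Tcal$. The geodesic with endpoints $\xi,\eta$ is then called extremal too.
\end{definition}

\begin{lemma}\label{lem:itin}
Extremal pairs exist. Each extremal pair $(\xi_0,\eta_0)$ extends to a sequence of extremal pairs $(\xi_t,\eta_t)=(A_{a_t}\xi_{t-1},A_{a_t}\eta_{t-1})$, $t\in\Zbb$, where $a_t\ne a_{t+1}$, the point $\xi_t$ is interior to $I_{a_t}$, and $\eta_t$ is interior to $I_{a_{t+1}}$. Moreover,
\begin{equation}\label{eq:inT}
r^{s-t}\,\eta_s\otimes\xi_t\in\Tcal\qquad\text{for all }s,t.
\end{equation}
We call $(a_t)$ an \emph{extremal itinerary}. The periodic repetition of the word of an optimal product is an extremal itinerary.
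\end{lemma}

\begin{proof}
By~\eqref{eq:bar} there are unit vectors $x_k$ with $x_{k+1}\in r^{-1}\Sigma x_k$. Take a convergent subsequence whose gaps tend to infinity. The normalized products leading from each term to the next accumulate at some $\Pi\in\Tcal$ with eigenvalue $1$. Since $W^*W=WW^*=\mathrm{Id}$ for $W\in\Sigma^k$, we have $\Pi^*\Pi=\Pi\Pi^*=0$. So the images of $\Pi$ and $\Pi^*$ are null lines, and $\Pi=\eta\otimes\xi$ for an extremal pair.

Now let $(\xi,\eta)$ be any extremal pair, and write $\eta\otimes\xi=\lim r^{-k_j}W_j$ with $W_j\in\Sigma^{k_j}$. The limit has rank one, so $k_j\to\infty$. The words of the $W_j$ are eventually reduced, as otherwise $r^2\eta\otimes\xi\in\Tcal$, against~\eqref{eq:trace}. We may assume that they all begin with the same letter $b$. Then $W_j$ maps $D$ beyond $l_b$, and so $[w_b,\eta]\le0$. Also $rA_b\eta\otimes\xi\in\Tcal$, and~\eqref{eq:trace} gives
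\[
1+2[w_b,\eta][w_b,\xi]\le r^{-1}.
\]
Thus $\eta$ is interior to $I_b$ and $\xi\notin I_b$. Multiplying $rA_b\eta\otimes\xi$ on the right by $r^{-1}A_b$ shows that $(A_b\xi,A_b\eta)$ is extremal. This constructs the sequence forwards, and the extremal pair $(\eta,\xi)$ constructs it backwards.

We have just seen~\eqref{eq:inT} for $s=t+1$. For $s=t-1$ we multiply $\eta_t\otimes\xi_t$ on the left by $r^{-1}A_{a_t}$. The general case follows from $(\eta_s\otimes\xi_u)(\eta_u\otimes\xi_t)=\eta_s\otimes\xi_t$.

An optimal $W\in\Sigma^k$ has eigenvalues $r^k,\pm1,r^{-k}$, so the powers of $r^{-k}W$ converge to a projection $\eta\otimes\xi$. Taking the powers of $W$ as the $W_j$ above proves the last statement.
\end{proof}

Fix such a sequence and put
\[
p_t=[w_{a_t},\eta_t]>0,\qquad q_t=-[w_{a_t},\xi_t]>0.
\]
Then $\eta_{t-1}=\eta_t+2p_tw_{a_t}$ and $\xi_{t-1}=\xi_t-2q_tw_{a_t}$. Choose vectors $\nu_t=A_{a_t}\nu_{t-1}$ orthogonal to $\xi_t$ and $\eta_t$, with $[\nu_t,\nu_t]=-1$. We can write
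\[
w_{a_t}=p_t\xi_t-q_t\eta_t+\sigma_t\nu_t,\qquad 2p_tq_t=1-\sigma_t^2.
\]
Up to sign, $\sigma_t$ is the sine of the angle of incidence at the bounce $t$.

\begin{lemma}\label{lem:ineq}
The following hold along every extremal itinerary.
\begin{itemize}
\item[(i)] If $j\ge0$ and $a_{t-i}=a_{t+i}$ for $0\le i\le j$, then $\sigma_t^2\le r^{-2j-1}$. In particular $\sigma_t^2\le r^{-1}$ for all $t$.
\item[(ii)] $(1-r^{-1})^2r^{t-s}\le2p_sq_t\le r^{t-s}$ for all $s,t$.
\item[(iii)] If $k=t-s\ge1$, then $n(a_s\dots a_t)=p_sq_t+p_tq_s+\sigma_s\sigma_t$, and
\begin{equation}\label{eq:main}
2n(a_s\dots a_t)\ge r^k(1-\sigma_s^2)(1-\sigma_t^2)+r^{-k}+2\sigma_s\sigma_t.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\sigma_t^2=1-2p_tq_t=[\eta_t,\xi_{t-1}]$. Applying the same $j$ reflections to both vectors turns this into $[\eta_{t+j},\xi_{t-1-j}]$, which is at most $r^{-2j-1}$ by~\eqref{eq:trace} and~\eqref{eq:inT}.

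(ii) Multiply $r^{s-t}\eta_s\otimes\xi_t$ by the adjoint of $r^{s-t}\eta_{s-1}\otimes\xi_{t-1}$. Then~\eqref{eq:trace} gives
\[
4p_s^2q_t^2=[\eta_s,\eta_{s-1}][\xi_t,\xi_{t-1}]\le r^{2(t-s)}.
\]
The lower bound follows by exchanging $s$ and $t$, since $(2p_sq_t)(2p_tq_s)=(1-\sigma_s^2)(1-\sigma_t^2)$.

(iii) The identity comes from
\[
A_{a_{s+1}}\cdots A_{a_{t-1}}w_{a_t}=-A_{a_{s+1}}\cdots A_{a_t}w_{a_t}=-(p_t\xi_s-q_t\eta_s+\sigma_t\nu_s).
\]
Let $x=2p_sq_t$ and $y=2p_tq_s$. By~(ii) and $r>2$ we have $y\le r^{-k}\le x$. Hence $(1-r^ky)(x-r^{-k})\ge0$, that is, $x+y\ge r^kxy+r^{-k}$.
\end{proof}

Inserting the bound $\sigma_t^2\le r^{-1}$ in~\eqref{eq:main} for $k=1,2$, we get
\begin{equation}\label{eq:one}
2n_{a_ta_{t+1}}\ge r-2,\qquad 2n(a_{t-1}a_ta_{t+1})\ge(r+r^{-1}-1)^2-2.
\end{equation}
In general, if $\sigma_s^2,\sigma_t^2\le\varepsilon\le1$ and $k=t-s\ge1$, then
\begin{equation}\label{eq:defect}
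0\le\cosh kM-n(a_s\dots a_t)\le(r^k+1)\varepsilon.
\end{equation}
Also $2n(a_s\dots a_t)\ge r^k/4-1$. So if an extremal itinerary contains arbitrarily high powers of a word, the product along that word is optimal.

The next lemma adapts a cross-ratio obstruction of Bousch--Mairesse~\cite{bouschmairesse} and Bochi--Rams~\cite{bochirams}.

\begin{lemma}\label{lem:cross}
Two extremal geodesics with four distinct endpoints cross.
\end{lemma}

\begin{proof}
Multiply $\eta\otimes\xi$ by $\eta'\otimes\xi'$ and by $\xi'\otimes\eta'$. By~\eqref{eq:trace}, neither $[\xi,\eta'][\eta,\xi']$ nor $[\xi,\xi'][\eta,\eta']$ exceeds $1=[\xi,\eta][\xi',\eta']$. For null vectors with third coordinate $1$, our form is half the squared euclidean distance. By Ptolemy's theorem, among the three pairings of four points on a circle the crossing one has strictly the largest product of distances.
\end{proof}

\section{Unimodular tables}\label{sec:uni}

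In this section $D$ is unimodular, so all $n_{ab}$ and $n(\abf)$ are integers. A \emph{path} in a graph has distinct vertices, while a \emph{walk} need not.

\begin{theorem}\label{thm:uni}
For every unimodular table the following hold.
\begin{itemize}
\item[(i)] Every extremal itinerary is a walk along a path or a cycle of $G$.
\item[(ii)] If $G$ contains no triangle and no path with three edges, then the finiteness conjecture holds and $\cosh2M=2N^2+\max n_{ac}$. The maximum is over all walks $abc$ in $G$, including those with $a=c$. For any $G$, we have $\cosh M=N$ if and only if $G$ is a matching.
\item[(iii)] If the finiteness conjecture fails, then $G$ contains a path with four edges. Moreover, there are a walk $a_0\dots a_k$ in $G$ without backtracking and an index $2\le j<k$ such that both $\mu(a_0\dots a_j)$ and $\mu(a_0\dots a_k)$ lie in $[M-\frac32r^{-2j-1},M)$.
\end{itemize}
\end{theorem}

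For $m=3$ the graph $G$ is a triangle and Theorem~\ref{thm:jung} applies. We therefore assume $m\ge4$, so that $N\ge3$ and $r>5.8$. We fix an extremal itinerary and let $H$ be the connected graph whose edges are the pairs $\{a_t,a_{t+1}\}$. The proof requires four lemmas.

\begin{lemma}\label{lem:diam}
$H$ is a subgraph of $G$.
\end{lemma}

\begin{proof}
Suppose that $n_{a_0a_1}\le N-1$. Then $r\le2N$ by~\eqref{eq:one}. If also $n_{a_1a_2}\le N-1$, then
\[
2n(a_0a_1a_2)\le4(N-1)^2+2N<(2N-1)^2-2,
\]
against~\eqref{eq:one}. Thus $n_{a_1a_2}=N$, and likewise $n_{a_{-1}a_0}=N$. If $a_{-1}=a_2$, then $\cosh2M\ge n(a_0a_2a_1)\ge2N^2+1$, which is incompatible with $r\le2N$. Hence $a_{-1}\ne a_2$.

We now estimate $[\xi_{-1},\eta_1]$ in two ways. By~\eqref{eq:sum} we have $[\xi_{-1},w_{a_2}]\ge q_{-1}$, and so
\begin{equation}\label{eq:far}
[\xi_{-1},\eta_1]=[\xi_{-1},\eta_2]+2p_2[\xi_{-1},w_{a_2}]\ge2p_2q_{-1}\ge(r-1)^2r^{-5}.
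\end{equation}
On the other hand, put $y=2p_1q_0$. Expanding with the identity in Lemma~\ref{lem:ineq}(iii),
\begin{equation}\label{eq:near}
\begin{split}
[\xi_{-1},\eta_1]&=[\xi_0-2q_0w_{a_0},\,\eta_0-2p_1w_{a_1}]\\
&=\sigma_0^2+\sigma_1^2-1+2y\,n_{a_0a_1}=(y+\sigma_0\sigma_1)^2.
\end{split}
\end{equation}

Let $\tau=-r\sigma_0\sigma_1\in[-1,1]$. Since $2n_{a_0a_1}\le2N-2\le r+r^{-1}-2$, inequality~\eqref{eq:main} gives
\[
r\sigma_0^2+r\sigma_1^2+(2\tau-\tau^2)/r\ge2.
\]
Both $r\sigma_0^2$ and $r\sigma_1^2$ are at most $1$, so their sum is at most $1+\tau^2$. It follows that $(r-1)\tau^2+2\tau\ge r$. This forces $\tau>0$, and then $(r+1)\tau\ge r$, so $\tau>1-r^{-1}$. Thus both $\tau$ and $ry$ lie in $[(1-r^{-1})^2,1]$, and~\eqref{eq:near} is at most $(2r-1)^2r^{-6}$. Comparing with~\eqref{eq:far}, we obtain $r(r-1)^2\le(2r-1)^2$, which is false for $r>5.8$.
\end{proof}

\begin{lemma}\label{lem:degree}
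$H$ is a path or a cycle, and is not a cycle of length four.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, two edges of $H$ without a common vertex interlace in the cyclic order of the walls. This excludes a cycle of length four.

Suppose that $b$ has three neighbours, in the cyclic order $b,c_1,c_2,c_3$. No edge $c_2e$ with $e\ne b$ can meet or interlace both $bc_1$ and $bc_3$. So $b$ is the only neighbour of $c_2$, and we may assume $a_{-1}a_0a_1=bc_2b$. For every wall $c$ we have $A_c\eta_0\otimes\xi_{-1}\in\Tcal$ by~\eqref{eq:inT}. Hence
\[
[\xi_{-1},\eta_0]+2[\xi_{-1},w_c][w_c,\eta_0]=[\xi_{-1},A_c\eta_0]\le1,
\]
with equality for $c=c_2$.

The walls $l_{c_i}$ are at the same distance from $l_b$ and on the same side, so they are translates of one another along $l_b$. Explicitly,
\[
w_{c_i}=-Nw_b+e^{x_i}u+e^{-x_i}v,
\]
where $u,v\in\Ccal$ represent the endpoints of $l_b$ and $x_2$ lies strictly between $x_1$ and $x_3$. Both $\xi_{-1}$ and $\eta_0$ are interior to $I_b$, so they pair positively with $-w_b$, $u$ and $v$. Therefore $[\xi_{-1},w_{c_i}][w_{c_i},\eta_0]$ is a strictly convex function of $x_i$, and cannot be largest at $x_2$. This contradiction shows that all degrees in $H$ are at most two.
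\end{proof}

A time $t$ is a \emph{reversal} if $a_{t-1}=a_{t+1}$. A \emph{run} of length $k$ is a word $a_s\dots a_{s+k}$ between consecutive reversals. If there are arbitrarily long stretches without reversals, then $H$ is a cycle and the product around it is optimal. Otherwise the itinerary splits into runs, and we let $j$ be their least length. By Lemma~\ref{lem:degree}, two consecutive runs retrace each other for the length of the shorter one. In particular, the itinerary is periodic if all runs have the same length.

\begin{lemma}\label{lem:runs}
Suppose that the itinerary splits into runs. Then $\sigma_t^2\le r^{-2j-1}$ at every reversal, and every run $\abf$ of length $k$ satisfies $M-\mu(\abf)\le3r^{-2j-1}/k$. If $j=1$, then all runs have length $1$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:ineq}(i). Put $\varepsilon=r^{-2j-1}<0.006$, $X=r^k$ and $Y=e^{k\mu(\abf)}$, so that $X\ge Y>5.8$. By~\eqref{eq:defect},
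\[
(X-Y)\bigl(1-(XY)^{-1}\bigr)\le2\varepsilon(X+1).
\]
Hence $1-Y/X\le2.5\,\varepsilon$ and $\log(X/Y)\le3\varepsilon$.

If $j=1$, then~\eqref{eq:defect} gives $\cosh^2M-N^2\le(r+1)r^{-3}(r+r^{-1})<1$. A longer run would contain a word $abc$ with $a\ne c$. This would give $\cosh2M\ge2N^2+1$, that is, $\cosh^2M-N^2\ge1$.
\end{proof}

In the last lemma we compare the cube of one trace with the square of another, as is done in~\cite{pantisclosa}.

\begin{lemma}\label{lem:three}
If $H$ is a path with three edges, the itinerary is periodic.
\end{lemma}

\begin{proof}
Rename the vertices of $H$ as $0,1,2,3$ in path order, and suppose that the itinerary is not periodic. Then runs of lengths $2$ and $3$ occur, and no others. We may assume that $012$ or its reverse is a run. Put $z=n_{02}$, $z'=n_{13}$, and
\[
P=n(012)=2N^2+z,\qquad Q=n(0123)=4N^3+2N(z+z')+n_{03}.
\]
Expanding $A_0$ gives $n(210123)=2PQ-N$. Write $c_k=\cosh kM$, and consider the nonnegative numbers
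\[
\theta=c_1-N,\quad e_2=c_2-P,\quad e_3=c_3-Q,\quad e_5=c_5-(2PQ-N).
\]
As $c_2\ge19$, we have $r>6$ and $r^k\le2c_k\le1.03\,r^k$. By~\eqref{eq:defect} and Lemma~\ref{lem:runs}, $e_2\le1.03\,r^{-3}$ and $e_3\le1.01\,r^{-2}$. From $c_2=2c_1^2-1$ we get
\begin{equation}\label{eq:theta}
z+1+e_2=2\theta(c_1+N)=4\theta c_1-2\theta^2.
\end{equation}
So $\theta\le(z+1+e_2)/(4N)<0.34$, and
\[
Q\le c_3=(N+\theta)(4N^2+2z+2e_2-1)<4N^3+3Nz+3Ne_2+z.
\]
Since $3Ne_2<1\le n_{03}$, this yields $z'<z$. Thus $z\ge2$, and $\theta\ge3/(4c_1)>1.45/r$ by~\eqref{eq:theta}. Also, neither $123$ nor its reverse is a run, since by symmetry that would give $z<z'$.

The itinerary is therefore a concatenation of the words $U=0121$ and $V=012321$. Both occur, and so does one of $UU$, $VV$. The itinerary is symmetric for at least $4$ steps around the letter $2$ of $U$, for $5$ steps around the letter $3$, and for $6$ steps around the inner $0$ of $UU$ or $VV$. By Lemma~\ref{lem:ineq}(i) and~\eqref{eq:defect}, $e_5\le1.01\,r^{-4}$. The identity $c_5=2c_2c_3-c_1$ reads
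\begin{equation}\label{eq:five}
\theta+e_5=2c_2e_3+2Qe_2=2Pe_3+2c_3e_2.
\end{equation}
Since $2c_3^2-1=4c_2^3-3c_2$, the integer $\Delta=2Q^2-4P^3+3P-1$ satisfies
\[
\Delta=-4c_3e_3+(12c_2^2-3)e_2+2e_3^2-12c_2e_2^2+4e_2^3.
\]

\emph{Case 1: $UU$ occurs.} Then $e_2\le1.03\,r^{-7}$, and $|2c_2e_3-\theta|\le1.1\,r^{-4}$ by~\eqref{eq:five}. Hence $|\Delta+2\theta c_3/c_2|\le(2.2+3.3+0.4)r^{-3}$. Using~\eqref{eq:theta} and $c_3=2c_1c_2-c_1$, we find that the integer $-\Delta-z-1$ is within $6r^{-3}<r^{-2}$ of $2\theta(\theta-c_1/c_2)$. This last number lies between $1.2\,r^{-2}$ and $0.24$, which is impossible.

\emph{Case 2: $VV$ occurs.} Then $e_3\le1.01\,r^{-8}$, and $|2c_3e_2-\theta|\le1.1\,r^{-4}$. Since $(12c_2^2-3)/(2c_3)=6c_1-3/(2c_1)$, we get
\[
\bigl|\Delta-6\theta c_1+3\theta/(2c_1)\bigr|\le(3.4+0.1+1.1)r^{-3}.
\]
By~\eqref{eq:theta}, the integer $2\Delta-3(z+1)$ is within $13r^{-3}<3r^{-2}$ of $6\theta\bigl(\theta-1/(2c_1)\bigr)$. This number lies between $3.9\,r^{-2}$ and $0.7$, which is again impossible.
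\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
Statement~(i) follows from Lemmas~\ref{lem:diam} and~\ref{lem:degree}.

Under the hypothesis of~(ii), $H$ has at most two edges. By Lemma~\ref{lem:runs} the itinerary is the repetition of a word $abcb$, possibly with $a=c$. The product along this word is optimal, so $\cosh2M=2N^2+n_{ac}$, and Lemma~\ref{lem:shuttle} shows that $n_{ac}$ is maximal. For a matching this gives $\cosh M=N$. If $G$ is not a matching, then $\cosh2M\ge2N^2+1$ and $\cosh M>N$.

If the finiteness conjecture fails, the itinerary is not periodic and splits into runs, not all of the same length. Lemma~\ref{lem:runs} gives $j\ge2$, so $H$ has at least three edges. By Theorem~\ref{thm:jung} and Lemmas~\ref{lem:degree} and~\ref{lem:three}, $H$ is a path with at least four edges or a cycle with at least five. Some run of length $j$ is adjacent to a longer one. We read both away from their common reversal and apply Lemma~\ref{lem:runs}; the inequalities $\mu<M$ are strict by Lemma~\ref{lem:shuttle}.
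\end{proof}

\begin{example}
The square table has $N=3$, and $G$ consists of two disjoint edges. We recover the exponent $\log3/\log(3+\sqrt8)$ of~\cite{bocalinden,panti}. In the hexagon of~\cite[Example~8.4]{panti}, the only edge of $G$ joins the walls $(1,3,3)$ and $(-3,-1,3)$. Thus $N=15$ and $\alpha=\log5/\log(15+4\sqrt{14})$.
\end{example}

\section{Typical tables and long periods}\label{sec:count}

Let $\Ucal_m$ be the finite set of unimodular $m$-gons with a marked wall, modulo $\mathrm{SO}^\uparrow_{2,1}\Zbb$.

\begin{theorem}\label{thm:typical}
The proportion of tables in $\Ucal_m$ for which $G$ is a matching tends to $1$ as $m\to\infty$.
\end{theorem}

We first describe the tables combinatorially. By~\cite[Theorems~2.4 and~5.3]{panti}, $\mathrm{O}^\uparrow_{2,1}\Zbb$ is the extended $(2,4,\infty)$ triangle group, and the integer vectors with $[w,w]=-1$ form the orbits of $(1,1,1)$ and $(1,0,0)$. So this group is the symmetry group of the tiling generated by the ideal square with vertices $\pm1,\pm i$, and the possible walls are the sides and the diagonals of the tiles.

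A unimodular table is thus a union of \emph{cells}, each a tile or half a tile, glued along tile sides in the pattern of a tree. Every such gluing gives a table, unique up to the group. With $q$ whole tiles and $h$ halves we have $m=2+2q+h$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $s=\lceil5\log_2m\rceil$. A \emph{corridor} is a path $C_0,\dots,C_{s+1}$ in the tree of cells, together with two walls $a\ne c$ of the part of the table that precedes $C_1$. In each of $C_1,\dots,C_s$ the path turns left, turns right or goes straight. We call the corridor \emph{bad} if it always turns left, or always turns right, or if all the sides it crosses meet the geodesic $g_{ac}=\{x:[w_a-w_c,x]=0\}$.

\emph{Step 1: few tables have a bad corridor.} For $1\le i\le s$ we may modify the table at $C_i$ as follows. If $C_i$ is a tile, we permute cyclically the pieces attached to its three sides other than the entry side. If it is a half tile, we replace it by the other half containing the entry side, and rotate the piece attached to the exit side onto the opposite side. These operations divide the pairs (table, corridor) into classes of at least $2^s$ elements. The members of a class agree before $C_1$ and have distinct sequences of turns, so at most three of them are bad. A table has at most $m^4$ corridors. Hence the proportion of tables with a bad corridor is at most $3m^42^{-s}\le3/m$.

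\emph{Step 2: if there is no bad corridor and $G$ is not a matching, the tree has diameter $O(s^2)$.} Each vertex of the table belongs to at most $s+1$ cells, since a path around a vertex always turns the same way. Take $a\ne c$ with $n_{ab}=n_{cb}=N$, and let $C$ be the median in the tree of the cells bounded by $l_a,l_b,l_c$. We move the tile of $C$ to the central square, and call a wall \emph{near} if its cell is within $s$ steps of $C$. The vector of a near wall has euclidean norm $|w|\le K^s$, with $K$ an absolute constant.

The geodesic $g_{ac}$ meets $l_b$, because $[w_a-w_c,w_b]=0$. It also meets every segment from $l_a$ to $l_c$. So it meets all sides crossed by the path from $C$ to the cell of $l_b$, and therefore $l_b$ is near. It follows that $|w_a|,|w_c|\ge NK^{-s}$.

If $l_a$ or $l_c$ is near, then $N\le K^{2s}$. Otherwise $l_a$ and $l_c$ lie beyond different sides of $C$. Each of the two arcs between $I_a$ and $I_c$ then contains a vertex of $C$, and so contains the interval of a near wall ending at that vertex. The half-lengths $\gamma_1,\gamma_2$ of these arcs thus lie in $[K^{-s},\pi-K^{-s}]$. The half-length $\psi$ of an interval $I_w$ satisfies $1/\sin\psi\ge|w|/\sqrt2$, and computing in polar coordinates we get
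\[
N\ge n_{ac}=1+\frac{2\sin\gamma_1\sin\gamma_2}{\sin\psi_a\sin\psi_c}\ge\frac{|w_a||w_c|}{4K^{2s}}\ge\frac{N^2}{4K^{4s}}.
\]
In both cases $\arccosh N=O(s)$.

Along any path in the tree, two sides that are $s$ steps apart have no common endpoint. By integrality their distance is at least $\arccosh2>1$. A path with $L$ steps therefore separates two walls at distance at least $\lfloor(L-1)/s\rfloor$, and $L=O(s^2)$.

\emph{Step 3: few trees have diameter $O(\log^2m)$.} Fix $q$. Half tiles are arranged in strings, and collapsing the strings leaves a tree with $q$ internal nodes and $3q+1$ edges. If $q<\sqrt m$, some string has at least $h/(3q+1)$ cells, which exceeds a constant times $\sqrt m$.

Let $q\ge\sqrt m$. Proportions do not change if we require the marked wall to be one of the $2q+2$ walls that are tile sides. A table then amounts to a plane ternary tree with $q$ internal nodes, together with a distribution of $h$ half tiles along its edges, each turning left or right. The number of distributions does not depend on the tree, so the tree is uniformly distributed. By~\cite{flajolet}, its height divided by $\sqrt q$ converges in law to a positive random variable. Hence the height exceeds $q^{1/3}\ge m^{1/6}$ with probability tending to~$1$.
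\end{proof}

In contrast with~\cite{pantisclosa}, no finite list of words serves all tables.

\begin{theorem}\label{thm:long}
For every $\ell\ge2$ there is a unimodular table that satisfies the finiteness conjecture and whose shortest optimal product has length $2\ell$.
\end{theorem}

\begin{proof}
A pair $u,v\in\Zbb[i]$ with $\bar uv=t+i$ gives the integer vector $(\re uv,\im uv,t)$ of square $-1$. Its interval goes from $u/\bar u$ to $v/\bar v$, and splits into the intervals of $(u,u+v)$ and $(u+v,v)$. By the euclidean algorithm, every pair with $t>0$ arises, up to sign, from $(1,i)$ or $(i,-1)$ by successive splittings.

Let $\beta=2L+i$ and $\beta'=\beta+2$, with the integer $L$ so large that $|\beta'/\beta|^\ell<1.01$ and $\vartheta=2\arg(\beta'/\beta)$ satisfies $0<\ell|\vartheta|<1/10$. The number $\beta\beta'=(2L+1)^2-2+2(2L+1)i$ is coprime to its conjugate. So $\Omega=(\beta\beta')^\ell$ has a multiple $\kappa$ in $\Zbb[i]$ with $\im\kappa=1$. Fix positive integers $x,y$ with $y|\Omega|/x$ within $0.01$ of $3/2$, put $\zeta=x-y\kappa$, and for $n\ge1$ define $\gamma,\gamma'\in\Zbb[i]$ by
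\[
\bar\gamma=1+ny|\Omega|^2\zeta,\qquad\Omega\gamma'=\kappa+nx|\Omega|^2\zeta.
\]
Then $\Omega\gamma\gamma'=t+i$. As $n\to\infty$, we have $t\to+\infty$ and $|\gamma/\gamma'|\to y|\Omega|/x$. For $0\le j\le\ell$ set
\[
u_j=i^j\,\overline{\beta^j\beta'^{\,\ell-j}\gamma},\qquad v_j=i^j\beta^{\ell-j}\beta'^{\,j}\gamma'.
\]
We have $\bar u_jv_j=t+i$ and $u_{j+1}v_{j+1}=-e^{i\vartheta}u_jv_j$. For large $n$ the $\ell+1$ intervals are disjoint, and $1.4<|u_j/v_j|<1.6$. Let $D$ be given by the coarsest partition that is obtained by splittings and contains these intervals. Labelling the corresponding walls $0,\dots,\ell$, we have
\[
n_{jk}=t^2-(-1)^{j-k}(t^2+1)\cos\bigl((j-k)\vartheta\bigr).
\]
This is largest precisely for $|j-k|=1$, and then exceeds $1.9\,t^2$.

The last two splittings leading to $(u,v)=(u_j,v_j)$ start from $(u-v,2v-u)$, and leave aside $(v,2v-u)$ and $(u-v,u)$. Earlier splittings involve only numbers of modulus at most $\max(|u-v|,|2v-u|)$. Since the angle between $u$ and $v$ tends to $0$, every other wall of $D$ has third coordinate in $[0,0.7\,t]$. All values $n_{ab}$ involving such a wall are thus at most $1.4\,t^2+O(t)$. So $G$ is the path $0,1,\dots,\ell$.

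The number $z=n_{j,j+2}$ is independent of $j$, and $z/N$ has a positive limit as $n\to\infty$. Let $\abf$ be a subpath with $k$ edges. Expanding the reflections in $n(\abf)$ gives $2n(\abf)=(2N)^k+(k-1)(2N)^{k-2}2z+O(N^{k-2})$, whence
\[
\mu(\abf)=\log2N+\Bigl(1-\frac1k\Bigr)\frac z{2N^2}+O(N^{-2}).
\]
For $k<\ell$, the difference $M-\mu(\abf)$ is therefore at least a constant times $1/N$. By Lemma~\ref{lem:runs}, for large $n$ every run has length $\ell$. All extremal itineraries then have minimal period $2\ell$, and Lemma~\ref{lem:itin} completes the proof.
\end{proof}

\section{Failure of the finiteness conjecture}\label{sec:fail}

We now drop unimodularity. The use of connectedness below follows Blondel--Theys--Vladimirov~\cite{btv} and the example of Morris in~\cite[\S2.2]{oregon}.

\begin{theorem}\label{thm:fail}
Every ideal triangle and every ideal quadrilateral satisfies the finiteness conjecture, with $\cosh M=3/2$ and $\cosh M=N$, respectively. For each $m\ge5$, uncountably many pairwise nonisometric ideal $m$-gons do not satisfy it.
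\end{theorem}

\begin{proof}
Theorem~\ref{thm:jung} covers $m=3$. For $m=4$ we have $r>5.8$, so by~\eqref{eq:one} an extremal itinerary never passes between adjacent walls. It therefore alternates between two opposite walls.

Let $m\ge5$. For $1\le\lambda\le2$, consider the polygon in the upper halfplane whose vertices are $-R,-1,0,R$ and the points $\lambda+2j$, $0\le j\le m-5$. Let $b,a,c$ be the walls with endpoints $\{-R,R\}$, $\{-1,0\}$, $\{0,\lambda\}$. A wall $e\ne b$ with endpoints $x<y$ has $n_{be}=(R^2-xy)/(R(y-x))$. So $n_{ab}=R$, $n_{cb}=R/\lambda$, and every other $n_{be}$ is at most $R/2$. The values not involving $b$ stay bounded as $R\to\infty$, uniformly in $\lambda$. We fix a large $R$. Then $r>2R-1$, and by~\eqref{eq:one} extremal itineraries use only the pairs $ab$ and $cb$. For $\lambda=2$ they use only $ab$, so $A_aA_b$ is optimal. For $\lambda=1$ it is not optimal, because $\cosh2M\ge n(abc)=2R^2+1$.

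\emph{Claim.} For each $\lambda$ there is at most one periodic extremal itinerary, up to shift.

Take two such itineraries, and let $X$ be the finite set of all their geodesics $(\xi_t,\eta_t)$, without orientation. These are axes of hyperbolic elements of a discrete group, so distinct members of $X$ share no endpoint. By Lemma~\ref{lem:cross} they cross pairwise. Number them $1,\dots,k$ according to their endpoints in $I_b$. Their other endpoints come in the same order, the first $k'$ in one of $I_a,I_c$ and the rest in the other.

Reflections reverse the orientation of $S^1$. So the bounce at $l_b$ acts on $X$ by $i\mapsto k+1-i$, and the bounce at $l_a$ or $l_c$ acts by $i\mapsto k'+1-i\pmod k$. Two bounces thus rotate $\Zbb/k\Zbb$ by $\pm k'$, and an itinerary is determined by the visits of an orbit to $\{1,\dots,k'\}$. This rotation permutes transitively the consecutive blocks of $\gcd(k,k')$ indices, and $\{1,\dots,k'\}$ is a union of blocks. Hence all orbits give the same itinerary up to shift, which proves the claim.

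For each cyclic word that is not a proper power, consider the set of $\lambda\in[1,2]$ for which its product $W\in\Sigma^k$ is optimal. This set is closed, being defined by the inequalities $\rho(W)^{1/k}\ge\rho(W')^{1/l}$ for all $l$ and all $W'\in\Sigma^l$. These countably many sets are pairwise disjoint by the claim and Lemma~\ref{lem:itin}, and the set for $ab$ contains $2$ but not $1$. By Sierpi\'nski's theorem~\cite{sierpinski}, a compact interval has no partition into countably many closed sets of which at least two are nonempty. Since points are closed, uncountably many $\lambda$ lie in none of our sets. Finally, $n_{cb}=R/\lambda$ shows that each isometry class arises from only finitely many $\lambda$.
\end{proof}

\end{document}
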